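\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Hopf Lemma and regularity for anisotropic equations]{A short proof of the Hopf Lemma and of second order regularity for quasilinear anisotropic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the Hopf Lemma and of the local and global regularity results of Castorina, Riey and Sciunzi for positive solutions of degenerate or singular anisotropic equations. One test function, built on a difference quotient, gives both the existence of the Hessian and its weighted estimate. The integrability of the inverse of the gradient and the Sobolev regularity then follow from a pointwise inequality.
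\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

In an anisotropic medium the energy density depends on the direction of the gradient as well as on its length. A standard model, on a smooth bounded domain $\Om\subset\R^n$ with $n\geq2$, is the Wulff type functional $\int_\Om[B(H(\n u))-F(u)]\,dx$. With $f=F'$, its critical points solve
\begin{equation}\label{eq}
-\Div a(\n u)=f(u),\qquad a(\xi):=B'(H(\xi))\n H(\xi),\quad a(0):=0.
\end{equation}
Our hypotheses are as follows.
\begin{itemize}
\item[(i)] $B\in C^1([0,\infty))\cap C^2((0,\infty))$ and $B(0)=0$. For some $p>1$, $k\in[0,1]$ and $c_1,c_2>0$, both $B'(s)/s$ and $B''(s)$ lie between $c_1(k+s)^{p-2}$ and $c_2(k+s)^{p-2}$ for all $s>0$.
\item[(ii)] $H\in C^2(\R^n\setminus\{0\})$ is positive and positively $1$-homogeneous, and $\la D^2H(\xi)v,v\ra>0$ whenever $H(\xi)=1$ and $0\neq v\perp\n H(\xi)$.
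\item[(iii)] $f:[0,\infty)\to(0,\infty)$ is continuous, and locally Lipschitz on $(0,\infty)$.
\end{itemize}
Throughout, $u\in C^1(\overline\Om)$ is a weak solution of \eqref{eq} with $u>0$ in $\Om$, and
\[
w:=k+|\n u|,\qquad Z:=\{x\in\Om:\n u(x)=0\}.
\]
The exponents $\beta,t,\gamma,q$ always range over
\begin{equation}\label{range}
0\leq\beta<1,\qquad t<p-1,\qquad \gamma<n-2\ \text{ or }\ \gamma=0,\qquad q\in[1,2]\ \text{ with }\ (p-2)q<p-1.
\end{equation}

Under hypotheses that imply (i)--(iii), Castorina, Riey and Sciunzi \cite{CRS} proved a Hopf Lemma for \eqref{eq}, together with local bounds for the integrals of $w^{p-2-\beta}|D^2u|^2$ and $w^{-t}$ against $|x-y|^{-\gamma}$. For solutions vanishing on $\partial\Om$ they deduced the same bounds on all of $\Om$, and then that
\[
u\in W^{2,2}(\Om)\ \text{ if }p<3,\qquad u\in W^{2,q}(\Om)\ \text{ if }p\geq3\text{ and }1\leq q<\tfrac{p-1}{p-2}.
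\]
We prove all of these results again. The statement of \cite[Theorem 5.3]{CRS} also allows $q=\frac{p-1}{p-2}$, but its proof does not, and that case is false (Remark \ref{endpoint}).

The method of \cite{CRS} was introduced for the $p$-Laplacian by Damascelli and Sciunzi \cite{DS}. It starts from the regularity $u\in C^{1,\alpha}(\Om)\cap C^2(\Om\setminus Z)$ and tests the linearized equation, with two regularizations, to estimate the Hessian. A second test function argument estimates $w^{-t}$, and H\"older's inequality combines the two. Baratta, Muglia and Vuono \cite{BMV} extended this approach to Orlicz growth. Montoro, Muglia and Sciunzi \cite{MMS} carried it up to the boundary for the $p$-Laplacian without a Hopf Lemma, using Fermi coordinates. Another line of work \cite{Lou,ACF,ACCFM} gives Sobolev regularity of the stress field for rough sources; it corresponds to the case $t=\gamma=0$ of \eqref{master} below.

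Our proof is shorter for three reasons.
\begin{itemize}
\item[(a)] We apply the truncated power of \cite{DS} to a difference quotient of $u$, and we truncate at the level of the modulus of continuity of $\n u$. The Hessian estimate then takes one passage to the limit and no previous regularity theory (Section \ref{local}).
\item[(b)] The equation itself says that $w^{p-2}|D^2u|\geq c>0$. Hence $w^{-t}$ and $|D^2u|^q$ are bounded \emph{pointwise} by the integrand of the Hessian estimate. This removes the second test function argument and the H\"older step (Section \ref{local}).
\item[(c)] The eigenvalues of $Da$ have bounded ratio, so Hopf's classical argument works with an explicit Euclidean barrier (Section \ref{sec:hopf}). The dual norm, the Finsler polar coordinates and the existence theory for a two point boundary value problem used in \cite{CRS} are not needed.
\end{itemize}

The individual tools are known. Difference quotients are Nirenberg's device; see \cite{Ce} for $W^{2,2}_{\rm loc}$ regularity of the $p$-Laplace equation when $2\leq p<3$. Deducing $|Z|=0$ from Sobolev regularity of the stress is an idea of Lou \cite{Lou}, used for anisotropic equations in \cite{ACF}. For $p$-homogeneous operators, a Hopf Lemma with an explicit anisotropic barrier is in \cite{MRS}. Apart from basic facts on Sobolev spaces, the proofs of the theorems quote only the $L^s$ theory of linear uniformly elliptic equations. It is applied near $\partial\Om$, away from the critical set (Section \ref{global}).

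\section{Notation and some elementary tools}\label{notation}

We write $u_e=\la\n u,e\ra$ and $s^+=\max\{s,0\}$. Positive constants $c,C$ may change from line to line. They never depend on the pole $y$ or on the increment $h$ used below; for their dependence on $u$ see Remark \ref{constants}. Since $a(\n u)$ and $f(u)$ are bounded, \eqref{eq} may be tested with any function in $W^{1,1}_0(\Om)$.

The next two lemmas are standard (for the first see \cite{CFV,BMV}). We include their proofs.

\begin{lemma}\label{ellipticity}
The matrix $Da(\xi)$ is symmetric, and there are $\lambda,\Lambda>0$ such that
\begin{equation}\label{ell}
\lambda(k+|\xi|)^{p-2}I\leq Da(\xi)\leq\Lambda(k+|\xi|)^{p-2}I\qquad\text{for }\xi\neq0.
\end{equation}
Moreover $a$ is continuous on $\R^n$, and $\la a(\xi)-a(\xi'),\xi-\xi'\ra>0$ for $\xi\neq\xi'$.
\end{lemma}

\begin{proof}
We have
\[
Da=B''(H)\,[\n H\otimes\n H]+\frac{B'(H)}{H}\,[HD^2H],
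\]
and both scalar coefficients are comparable to $(k+|\xi|)^{p-2}$. If $H(\xi)=1$, Euler's identities give $\la\n H(\xi),\xi\ra=1$ and $D^2H(\xi)\xi=0$. Any vector can thus be written as $s\xi+v$ with $v\perp\n H(\xi)$, and on it the quadratic forms of the two brackets equal $s^2$ and $\la D^2H(\xi)v,v\ra$. So the brackets are nonnegative and their sum is positive definite. They are also continuous and $0$-homogeneous, which gives \eqref{ell}. Continuity at $0$ holds because $\n H$ is bounded and $B'(0)=0$. Finally, $s\mapsto\la a(\xi'+s(\xi-\xi')),\xi-\xi'\ra$ is continuous and has a positive derivative at all but at most one point.
\end{proof}

\begin{lemma}\label{removal}
Let $z\in C(\Om)\cap W^{1,1}_{\rm loc}(\Om\setminus Z)$ vanish on $Z$. Extend $\n z$ by zero on $Z$. If the extension is in $L^1_{\rm loc}(\Om)$, then it is the weak gradient of $z$ in $\Om$.
\end{lemma}

\begin{proof}
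The function $(z-\e)^+-(-z-\e)^+$ vanishes near $Z$, so it has weak gradient $\mathbf 1_{\{|z|>\e\}}\n z$ in $\Om$. Let $\e\to0$, using dominated convergence and the fact that $\n z=0$ a.e.\ on $\{z=0\}\setminus Z$.
\end{proof}

\section{Local regularity estimates}\label{local}

No boundary condition is used in this section. We first construct $D^2u$ on $\Om\setminus Z$, and we give the value zero on $Z$ to every product containing it.

\begin{proposition}[Local Hessian estimate]\label{hessian}
We have $u\in W^{2,2}_{\rm loc}(\Om\setminus Z)$. For every compact $K\subset\Om$ and all $\beta,\gamma$ as in \eqref{range},
\begin{equation}\label{hess}
\sup_{y\in\Om}\int_K\frac{w^{p-2-\beta}|D^2u|^2}{|x-y|^\gamma}\,dx\leq C.
\end{equation}
\end{proposition}

\begin{proof}
As $\Om$ is bounded, we may assume $\gamma\geq0$. Take $\zeta\in C_c^\infty(\Om)$ equal to $1$ on an open set $U\supset K$, and put $\eta=\zeta\,|x-y|^{-\gamma/2}$. By \eqref{range}, $\|\eta\|_{W^{1,2}}\leq C$. For a unit vector $e$ and small $h>0$, set
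\[
v(x)=\frac{u(x+he)-u(x)}h,\qquad
\e=h+4\max_{x\in\supp\zeta,\ 0\leq s\leq h}|\n u(x+se)-\n u(x)|.
\]
Then $\e\to0$ as $h\to0$, and both $|v-u_e|$ and $|h\n v|$ are at most $\e/4$ on $\supp\zeta$. Hence
\begin{equation}\label{onE}
v\leq2|\n u|\quad\text{and}\quad|h\n v|\leq\tfrac12|\n u|\qquad\text{on }E:=\{v>\e\}\cap\supp\zeta.
\end{equation}
Subtracting \eqref{eq} from its translate gives, weakly near $\supp\zeta$,
\begin{equation}\label{diff}
-\Div Q=\frac{f(u+hv)-f(u)}h,\qquad Q:=\frac{a(\n u+h\n v)-a(\n u)}h.
\end{equation}
The right-hand side of this equation is bounded independently of $h$, by (iii) and the positivity of $u$. On $E$, by \eqref{onE}, every $\xi$ on the segment from $\n u$ to $\n u+h\n v$ satisfies $\xi\neq0$ and $w/2\leq k+|\xi|\leq2w$. So \eqref{ell} yields
\[
\la Q,\n v\ra\geq c\,w^{p-2}|\n v|^2,\qquad|Q|\leq Cw^{p-2}|\n v|\qquad\text{on }E.
\]
Testing \eqref{diff} with $\eta^2(\max\{v,\e\}^{1-\beta}-\e^{1-\beta})\in W^{1,1}_0(\Om)$, we obtain
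\[
\int_Ew^{p-2}v^{-\beta}|\n v|^2\eta^2\leq C\int_Ew^{p-2}v^{1-\beta}|\n v|\,|\eta\n\eta|+C\int_\Om\eta^2.
\]
The left-hand side is finite, because $v$ is $C^1$ and $2w\geq v>\e$ on $E$. By Young's inequality,
\[
\int_Ew^{p-2}v^{-\beta}|\n v|^2\eta^2\leq C\int_Ew^{p-2}v^{2-\beta}|\n\eta|^2+C\int_\Om\eta^2.
\]
Now use $v\leq2w$ on both sides. Since $w^{p-\beta}$ is bounded, we get
\[
\int_{U\setminus Z}\rho\,|\n(v-\e)^+|^2\leq C,\qquad\rho:=w^{p-2-\beta}|x-y|^{-\gamma}.
\]
As $h\to0$, $(v-\e)^+\to u_e^+$ uniformly in $U$. On each open $U'\Subset U\setminus Z$ the weight $\rho$ has a positive lower bound. Weak compactness in $L^2(U',\rho\,dx)$ therefore gives $u_e^+\in W^{1,2}(U')$ and $\int_{U'}\rho\,|\n u_e^+|^2\leq C$, with the same $C$. Let $U'$ exhaust $U\setminus Z$, and take $e=\pm e_1,\dots,\pm e_n$.
\end{proof}

The remaining local results need no further integral estimate.

\begin{proposition}[Local estimate of the weight and Sobolev regularity]\label{weight}
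We have $|Z|=0$. For all $t,\gamma,q$ as in \eqref{range}, $u\in W^{2,q}_{\rm loc}(\Om)$ and, for every compact $K\subset\Om$,
\begin{equation}\label{inv}
\sup_{y\in\Om}\int_K\frac{dx}{w^t|x-y|^\gamma}\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Put $S=w^{p-2}|D^2u|$. Given $t<p-1$, choose $\beta\in[0,1)$ with $t\leq p-2+\beta$. Since $w$ is bounded, $w^{-t}S^2\leq Cw^{p-2-\beta}|D^2u|^2$. So \eqref{hess} gives
\begin{equation}\label{master}
\sup_{y\in\Om}\int_K\frac{S^2}{w^t|x-y|^\gamma}\,dx\leq C\qquad\text{for each }t<p-1.
\end{equation}
In particular $S\in L^2_{\rm loc}(\Om)$. The field $a(\n u)$ is continuous and vanishes on $Z$. Off $Z$ its weak derivative is $Da(\n u)D^2u$, of norm at most $\Lambda S$. By Lemma \ref{removal} it belongs to $W^{1,2}_{\rm loc}(\Om)$, and
\[
f(u)=-\Div a(\n u)\leq CS\qquad\text{a.e.\ in }\Om.
\]
Thus $S\geq c>0$ a.e.\ in $K$. Since $S=0$ on $Z$ and $K$ is arbitrary, $|Z|=0$. Moreover, a.e.\ in $K$,
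\[
\frac1{w^t}\leq C\,\frac{S^2}{w^t},\qquad
|D^2u|^q=\frac{S^q}{w^{(p-2)q}}\leq C\,\frac{S^2}{w^{(p-2)q}}.
\]
By \eqref{master}, the first inequality gives \eqref{inv} and the second gives $D^2u\in L^q(K)$. Lemma \ref{removal}, applied to the components of $\n u$, shows that $D^2u$ is the weak Hessian of $u$ in $\Om$.
\end{proof}

\section{Hopf Lemma}\label{sec:hopf}

We follow the classical proof for linear equations \cite[Lemma 3.4]{GT}, with the monotonicity of $a$ in place of the weak maximum principle.

\begin{theorem}[Hopf Lemma]\label{hopf}
Let $y\in\partial\Om$ lie on the boundary of a ball contained in $\Om$, and let $\nu$ be the inner unit normal at $y$. If $u(y)=0$, then $\frac{\partial u}{\partial\nu}(y)>0$.
\end{theorem}

\begin{proof}
We may take the ball to be $\{|x|<R\}$. On the annulus $A=\{R/2<|x|<R\}$ let
\[
b(x)=|x|^{-\alpha}-R^{-\alpha},\qquad\alpha=n\Lambda/\lambda.
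\]
Since $D^2b=\alpha|x|^{-\alpha-2}\big((\alpha+2)|x|^{-2}x\otimes x-I\big)$, \eqref{ell} gives
\begin{equation}\label{barrier}
\tr\big(Da(\xi)D^2b\big)\geq0\qquad\text{for all }\xi\neq0.
\end{equation}
Let $v=\sigma b$, with $\sigma>0$ so small that $v\leq u$ on $\partial A$. Then $\n v\neq0$, and $\Div a(\n v)\geq0$ in $A$ by \eqref{barrier}. Testing \eqref{eq} with $(v-u)^+$, extended by zero outside $A$, we find
\begin{equation}\label{comparison}
\int_{A\cap\{v>u\}}\la a(\n v)-a(\n u),\n v-\n u\ra=-\int_A\big(\Div a(\n v)+f(u)\big)(v-u)^+\leq0.
\end{equation}
Strict monotonicity forces $\n(v-u)^+=0$, so $v\leq u$ in $A$. As $u(y)=v(y)$, it follows that $\frac{\partial u}{\partial\nu}(y)\geq\frac{\partial v}{\partial\nu}(y)>0$.
\end{proof}

\begin{remark}\label{vazquez}
This remark is not used elsewhere. The hypotheses of \cite{CRS} also include a condition of V\'azquez and Pucci--Serrin type \cite{Va,PS}. It requires $f\geq-g$, with $g$ continuous, nondecreasing on some $[0,\delta]$, $g(0)=0$ and
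\[
\int_0^\delta\frac{ds}{L^{-1}(G(s))}=\infty,\qquad G(s)=\int_0^sg,\quad L(s)=sB'(s)-B(s),
\]
where $1/0=\infty$. Under (iii) this holds with $g=0$. Our proof also works when this condition replaces the positivity of $f$.

Indeed, let $\phi=L^{-1}(G+\sigma)$, so that $B''(\phi)\phi\phi'=g$. Fix $M$ with $\mu:=M|\n b|\geq\max\{1,c_2/\lambda\}$ in $A$, and define $v$ by $\int_0^vds/\phi(s)=Mb$. For each $\tau\in(0,\delta]$ we have $\int_0^\tau ds/\phi\to\infty$ as $\sigma\to0$. So for small $\sigma>0$ the function $v$ is well defined, $0\leq v<\delta$, and $v\leq u$ on $\partial A$. With $\phi,\phi'$ evaluated at $v$, we have $\n v=M\phi\n b$ and $D^2v=M\phi D^2b+M^2\phi\phi'\,\n b\otimes\n b$. By \eqref{ell} and \eqref{barrier},
\[
\Div a(\n v)\geq\lambda\mu^2(k+\mu\phi)^{p-2}\phi\phi'\geq\lambda\mu(k+\phi)^{p-2}\phi\phi'\geq g(v).
\]
Where $v>u$ we have $g(v)\geq g(u)\geq-f(u)$, so \eqref{comparison} holds and we conclude as before.
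\end{remark}

\section{Global regularity estimates}\label{global}

From now on $u=0$ on $\partial\Om$. Theorem \ref{hopf} then makes the equation uniformly elliptic near the boundary, where we use the following classical fact.

\smallskip
\noindent(L)\quad\emph{Let $P$ be a continuous field of symmetric positive definite matrices on $\overline\Om$. If $z\in W^{2,2}_{\rm loc}(\Om)\cap C(\overline\Om)$ vanishes on $\partial\Om$ and $\tr(PD^2z)\in L^\infty(\Om)$, then $z\in W^{2,s}(\Om)$ for every $s<\infty$.}
\smallskip

Indeed, for $s>n$ we have $z\in W^{2,s}_{\rm loc}(\Om)$ by \cite[Lemma 9.16]{GT}. The same Dirichlet problem has a solution in $W^{2,s}(\Om)$ by \cite[Theorem 9.15]{GT}, and the two coincide by \cite[Theorem 9.5]{GT}.

\begin{theorem}[Global estimates and Sobolev regularity]\label{main}
Let $u=0$ on $\partial\Om$, and let $\beta,t,\gamma,q$ be as in \eqref{range}. Then
\[
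\sup_{y\in\Om}\int_\Om\frac{(k+|\n u|)^{p-2-\beta}|D^2u|^2}{|x-y|^\gamma}\,dx\leq C,\qquad
\sup_{y\in\Om}\int_\Om\frac{dx}{(k+|\n u|)^t|x-y|^\gamma}\leq C,
\]
$|Z|=0$, and $u\in W^{2,q}(\Om)$. In particular:
\begin{enumerate}
\item $u\in W^{2,2}(\Om)$ when $1<p<3$;
\item $u\in W^{2,q}(\Om)$ for all $1\leq q<\frac{p-1}{p-2}$ when $p\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{hopf}, $\n u\neq0$ on $\partial\Om$, so $Z$ is compact. Choose $\chi,\zeta\in C_c^\infty(\Om;[0,1])$ with $\chi=1$ near $Z$ and $\zeta=1$ near $\supp\chi$, and set
\[
P=\chi I+(1-\chi)Da(\n u),\qquad z=(1-\zeta)u,\qquad K=\supp\zeta.
\]
Then $P$ is continuous and positive definite on $\overline\Om$. By Proposition \ref{hessian}, $z\in W^{2,2}_{\rm loc}(\Om)$ and $-\tr(Da(\n u)D^2u)=f(u)$ a.e.\ off $Z$. Therefore
\[
-\tr(PD^2z)=(1-\zeta)f(u)+2\la P\n\zeta,\n u\ra+u\tr(PD^2\zeta)\in L^\infty(\Om),
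\]
and (L) gives $D^2u\in L^s(\Om\setminus K)$ for every $s<\infty$. On $\Om\setminus K$ the function $w$ lies between two positive constants. Also $|x-y|^{-\gamma}$ is bounded in $L^r(\Om)$, uniformly in $y$, for some $r>1$. So H\"older's inequality bounds all the integrals over $\Om\setminus K$. Propositions \ref{hessian} and \ref{weight} give the rest.
\end{proof}

We end with two remarks on the scope of Theorem \ref{main}.

\begin{remark}\label{endpoint}
The exponent $q=\frac{p-1}{p-2}$ cannot be included. Here is a radial version of the one-dimensional example in \cite{MMS}. Take $B(s)=s^p/p$ with $p\geq3$, $H(\xi)=|\xi|$, $f=1$ and $\Om=\{1<|x|<2\}$. Define $u=u(r)$, $r=|x|$, by
\[
u(1)=0,\qquad|u'|^{p-2}u'=\frac{r_0^n-r^n}{nr^{n-1}}.
\]
The value $u(2)$ is negative for $r_0=1$ and positive for $r_0=2$, so it vanishes for some $r_0\in(1,2)$. Then $u\in C^1(\overline\Om)$ is a positive solution vanishing on $\partial\Om$. Near $r_0$, the function $|u''|^{(p-1)/(p-2)}$ is comparable to $|r-r_0|^{-1}$, which is not integrable.
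\end{remark}

\begin{remark}\label{constants}
The constants can be chosen to depend on $u$ only through $\|u\|_{W^{1,\infty}}$. Besides this norm, Section \ref{local} uses positive lower bounds for $u$ on compact sets. Theorem \ref{main} also uses a lower bound for $|\n u|$ on $\partial\Om$ and a modulus of continuity for $\n u$; these fix the cut-offs and the constant in the estimate behind (L), see \cite[Theorem 9.13]{GT}. The modulus comes from \cite[Theorem 1]{Li}, which under \eqref{ell} bounds a H\"older norm of $\n u$ on $\overline\Om$ in terms of the structure, $\Om$, $\|u\|_\infty$ and $\|f(u)\|_\infty$.

For the lower bounds, on any ball $\{|x-x_0|<R\}\subset\Om$ take $v=\sigma(R^N-|x-x_0|^N)$ with $N=2+\frac1{p-1}$. By \eqref{ell}, $a(\n v)$ is Lipschitz with
\[
|D(a(\n v))|\leq C(1+|\n v|^{p-2})|D^2v|\leq C(\sigma+\sigma^{p-1}).
\]
Fix $\sigma>0$ so that $|\Div a(\n v)|\leq\min_{[0,\|u\|_\infty]}f$. Then \eqref{comparison}, written on the ball, gives $u\geq v$ there. This yields both lower bounds.
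\end{remark}

\end{document}
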